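\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}

\title{Lines on hypersurfaces: a short proof of the Gr\"unberg--Moree congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\def\thefootnote{}
\footnotetext{{\it Mathematics Subject Classification (2020)}. 14N10, 11A07}}

\begin{abstract}
\noindent
Gr\"unberg and Moree established ten congruence properties of the number $v_n$ of lines on
a general hypersurface of degree $2n-3$ in $\P^n$. We give a short proof of all ten in which
no binomial sum has to be evaluated. Their congruences modulo higher powers of odd primes are
reproved as well.
\end{abstract}

\noindent
For $n\ge2$, a general hypersurface of degree $D=2n-3$ in complex projective space $\P^n$
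contains a finite number $v_n$ of lines. The sequence begins $v_2=1$, $v_3=27$, $v_4=2875$.
Writing $[f]_{x^e}$ for the coefficient of $x^e$ in $f$, one has the classical formula
\begin{equation}\label{def}
v_n=[f_n]_{x^{n-1}},\qquad f_n=(1-x)\prod_{j=0}^{2n-3}(2n-3-j+jx),
\end{equation}
for which see van der Waerden \cite{vdW} or Zagier's appendix to \cite{GM}. For $n=1$ the
product is empty, so that $f_1=1-x$ and $v_1=1$, in agreement with the convention of
\cite{GM}. Formula (\ref{def}) is also the starting point of the proofs in that paper. Apart
from it, we use nothing deeper than the theorems of Fermat and Wilson.

\section{Introduction}

The main theorem of Gr\"unberg and Moree \cite{GM}, restated below as Theorem~\ref{main},
describes ten patterns in the residues of $v_n$. Its two easiest parts have since been
approached in other ways. The oddness of $v_n$ follows from the signed count of real lines
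\cite{FK} and from a formula of \'Alvarez-Vizoso \cite{AV}, and divisibility by the degree
extends to complete intersections \cite[Lemma 3.4]{HK}. We know of no later proof of the
theorem as a whole.

Most of the work in \cite{GM} is done in three places. Part~5 is proved by evaluating a
binomial sum with Lucas's theorem in five separate cases. Part~7 needs two recursively
defined families of polynomials and a further distinction of cases. For powers of two, the
periodicity and two special values are established separately, the latter by multiplying
out series.

We replace the first two of these by the calculation of two coefficients of a polynomial
(Lemma~\ref{small}) and by a single congruence,
\[
v_{lp+i}\equiv-(2i-3)^{2l}\,v_i\pmod p,
\]
valid for all $1\le i\le p$ in a suitable range of $l$ (Lemma~\ref{return}). This congruence
appears to be new. It turns part~7 into a consequence of part~6, and the harder cases of
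part~5 into consequences of $v_1=1$. For powers of two we prove part~10 first. The rest then
follows formally, except for one value, which is read off from two partial fractions.

Several ingredients come from \cite{GM}. They are credited where they occur, with the
numbering of the arXiv version, and all are proved here. Section~2 states the results and
Section~3 contains the proofs. We do not discuss the asymptotics of $v_n$.

\section{Congruences}

The theorem is phrased in \cite{GM} in terms of the table which has $v_{lk+i}\bmod k$ in row
$i$ and column $l$, where $1\le i\le k$ and $l\ge0$. For $k=5$ their table begins
\[
\begin{array}{c|cccccccc}
i\backslash l&0&1&2&3&4&5&6&7\\ \hline
1&1&1&4&4&4&4&4&2\\
2&1&1&4&4&4&4&4&2\\
3&2&0&0&2&3&2&1&4\\
4&0&0&0&0&0&0&0&0\\
5&0&1&0&0&0&0&4&0
\end{array}
\]
We keep the numbering of the ten parts, but write each one as a congruence.

\begin{Thm}[Gr\"unberg--Moree]\label{main}
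Let $k\ge1$ and $l\ge0$ be integers and let $p$ be a prime.
\begin{enumerate}
\item $v_n$ is odd for every $n\ge1$.
\item $v_{lk+1}\equiv v_{lk+2}\pmod k$.
\item $v_{lk+k/2+1}\equiv v_{lk+k/2+2}\pmod k$ for even $k$.
\item $v_{lk+(k+3)/2}\equiv0\pmod k$ for odd $k$.
\item Modulo $p$, both $v_{lp+1}$ and $v_{lp+2}$ equal $1$ if $l\le1$, and $-1$ if
      $2\le l\le p+1$.
\item $v_i\equiv0\pmod p$ if $p$ is odd and $(p+3)/2\le i\le p$.
\item $v_{lp+i}\equiv0\pmod p$ if $p$ is odd, $(p+3)/2\le i\le p$ and $(p-1)/2\le l\le p$.
\item If $k=2^q\ge2$, then $v_{n+k}\equiv v_n\pmod k$ for all $n\ge1$, and each odd residue
      modulo $k$ occurs exactly twice among $v_1,\dots,v_k$.
\item If $k=2^q\ge4$ and $h=k/2$, then
\[
(v_1,v_2,v_h,v_{h+1},v_{h+2},v_k)\equiv(1,1,h-1,h+1,h+1,k-1)\pmod k.
\]
\item If $k=2^q\ge4$ and $h=k/2$, then $v_{n+h}\equiv v_n+h\pmod k$ for all $n\ge1$.
\end{enumerate}
\end{Thm}

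\begin{proof}
Parts 1--4 follow from Lemma~\ref{easy}, parts 5--7 from Lemmas~\ref{first}--\ref{return},
and parts 8--10 from Lemmas~\ref{shift} and~\ref{last}. The deductions are given next to
these lemmas.
\end{proof}

\noindent{\tt Remark}. In the arXiv version of \cite{GM}, the last row named in part~9 is
$2^q-1$. This is a misprint for $2^q$: what is proved there (Lemma~19) is $v_{2^q}\equiv-1$,
and the residues listed there give $v_{31}\equiv15\pmod{32}$. We determine row $2^q-1$ as
well, at the end of Section~\ref{two}.

\medskip
The second theorem of \cite{GM} refines part~4. It plays no role in the proof of
Theorem~\ref{main}.

\begin{Thm}[Gr\"unberg--Moree]\label{higher}
Let $p$ be a prime.
\begin{enumerate}
\item If $p\ge5$, then $v_{(p+3)/2}\equiv2p^3(1-p)(p-1)!\,4^{p-1}\pmod{p^5}$. In particular
$v_{(p+3)/2}\equiv-2p^3\pmod{p^4}$.
\item If $r\ge1$ and $p\ge2r+1$, then $v_{(p+3)/2+rp}\equiv C_rp^{2r+2}\pmod{p^{2r+3}}$. Here
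\[
C_r=\frac{r}{(-4)^{r-1}}\Big(\frac{2r+1}{r!}\Big)^2
\sum_{j=0}^{2r}b_j\prod_{i=1}^{2r-1}(2i-1-2j),
\]
and $b_j$ is the coefficient of $x^j$ in $B=\prod_{a=1}^{2r}(2r+1-a+ax)$.
\end{enumerate}
\end{Thm}

\section{Proofs of the theorems}

\subsection{Arbitrary moduli}

Modulo $k$, we cut the product in (\ref{def}) into \emph{blocks} of $k$ consecutive factors
and compare each block with
\[
G_k=\prod_{j=0}^{k-1}(1-j+jx).
\]
The substitution that does this is Pomerance's \cite[Lemma 15]{GM}.

\begin{lem}\label{block}
Suppose that $D=2n-3$ is prime to $k$. The product of $D-j+jx$ over any $k$ consecutive
integers $j$ is congruent to $D^kG_k$ modulo $k$. If $h\ge0$ and $k\mid2h$, then
\begin{equation}\label{step}
f_{n+h}\equiv D^{2h}\,G_k^{2h/k}f_n\pmod k.
\end{equation}
\end{lem}

\begin{proof}
The substitution $j\mapsto Dj$ permutes the residues modulo $k$ and turns $D-j+jx$ into
$D(1-j+jx)$. Passing from $n$ to $n+h$ leaves $D$ unchanged modulo $k$ and appends $2h/k$
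blocks to the product.
\end{proof}

The next lemma contains part~1. It gives parts 2 and 3 on taking $h=lk$ and $h=lk+k/2$, and
part~4 because there $2n-3=(2l+1)k$.

\begin{lem}\label{easy}
The number $v_n$ is odd and divisible by $2n-3$. For $h\ge0$, the difference
$v_{h+2}-v_{h+1}$ is a multiple of $2h$.
\end{lem}

\begin{proof}
Since $G_2=x$ and $f_1=1-x$, formula (\ref{step}) gives
\begin{equation}\label{mod2}
f_n\equiv(1-x)x^{n-1}\pmod2,
\end{equation}
so $v_n$ is odd. Divisibility by $2n-3$ is trivial for $n=1$ and otherwise comes from the
factor $j=0$ in (\ref{def}). Finally $f_2=xf_1$, which settles $h=0$. For $h\ge1$, formula
(\ref{step}) with $D=\pm1$ gives $f_{h+2}\equiv G_{2h}f_2=xG_{2h}f_1\equiv xf_{h+1}\pmod{2h}$.
\end{proof}

\subsection{The sequence modulo a prime}

In this subsection we compute over $\F_p$ and write $G=G_p$. The identity
$\prod_{j\in\F_p}(1-jt)=1-t^{p-1}$, taken at $t=1-x$, yields (cf.\ \cite[Lemma 5]{GM})
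\begin{equation}\label{G}
(1-x)G=x^p-x,\qquad G=-(x+x^2+\dots+x^{p-1}).
\end{equation}
Part~6 is a count of degrees, as in \cite[Lemma 11]{GM}.

\begin{lem}\label{first}
If $(p+3)/2\le i\le p$, then $v_i\equiv0\pmod p$.
\end{lem}

\begin{proof}
Here $D=2i-3\ge p$, and by Lemma~\ref{easy} we may assume $p\nmid D$. Splitting off one block
gives $f_i=D(x^p-x)P$ with $P=\prod_{j=p}^{D}(D-j+jx)$. The factor $j=p$ is constant, so
$\deg P\le D-p\le i-3$. Hence neither $xP$ nor $x^pP$ has a term $x^{i-1}$.
\end{proof}

By part~2, it suffices to prove part~5 for $v_{lp+1}$. For small $l$ we make the denominator
a $p$th power, as one does when computing with the Cartier operator.

\begin{lem}\label{small}
Let $1\le l\le p/2$. Modulo $p$, the number $v_{lp+1}$ equals $1$ if $l=1$ and $-1$
otherwise.
\end{lem}

\begin{proof}
Put $y=x^p$, so that $(1-x)^p=1-y$. By (\ref{step}) and (\ref{G}), in $\F_p[[x]]$ we have
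\[
f_{lp+1}=(1-x)G^{2l}=\frac{(y-x)^{2l}(1-x)^{p+1-2l}}{1-y}.
\]
Expanded in powers of $x$ with coefficients in $\F_p[y]$, the numerator is
\[
x^{p+1}-(2ly+1-2l)x^p+\dots+y^{2l}.
\]
Only its terms in $x^p$ and $x^0$ produce exponents divisible by $p$. Therefore
\[
v_{lp+1}=\Big[\frac{(2l-1)y-2ly^2+y^{2l}}{1-y}\Big]_{y^l}.
\]
This is $1$ for $l=1$, and $(2l-1)-2l=-1$ for $l\ge2$.
\end{proof}

The following lemma does the remaining work. With $i=1$ it gives $v_{lp+1}\equiv-1$ for
$p/2\le l\le p+1$, which completes part~5. The indices $n=lp+i$ of part~7 satisfy
$(p^2+1)/2\le n-1<p^2+p$, so it also reduces part~7 to part~6. The idea of splitting off
$G^p$ is taken from \cite[Lemmas 12 and 13]{GM}; here we combine it with reduction modulo
$x^p-1$.

\begin{lem}\label{return}
Let $n=lp+i$, where $1\le i\le p$ and $p^2/2\le n-1\le p^2+p$. Then
\[
v_n\equiv-(2i-3)^{2l}\,v_i\pmod p.
\]
\end{lem}

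\begin{proof}
If $p\mid2i-3$, both sides vanish by Lemma~\ref{easy}, so assume the contrary. Put $N=n-1$.
For a polynomial $f$, let $\sigma(f)$ be the sum of $[f]_{x^e}$ over all $e\equiv N\pmod p$.
This sum depends only on $f$ modulo $x^p-1$.

The $2N$ factors of the product in (\ref{def}) include $m=\lfloor2N/p\rfloor\ge p$ disjoint
blocks, so we can write $f_n=G^p\varphi$ with $\varphi\in\F_p[x]$. The exponents in a block
run from $1$ to $p-1$. Hence those in $f_n$ lie in $[m,\,2N+1-m]$, and those in $\varphi$ lie
in $[m-p,\,2N+1-m-p^2+p]$. As
\[
N-m=\lceil N(p-2)/p\rceil\le(p+1)(p-2)=p^2-p-2,
\]
all exponents in $\varphi$ lie strictly between $N-p^2$ and $N$. Since
$G^p=-(x^p+x^{2p}+\dots+x^{(p-1)p})$, it follows that
\[
v_n=-\sum_{a=1}^{p-1}[\varphi]_{x^{N-ap}}=-\sigma(\varphi).
\]

Modulo $x^p-1$ we have $G^p\equiv1$, and $(1-x)G\equiv1-x$ by (\ref{G}). Because $1-x$ divides
$f_i$, formula (\ref{step}) gives
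\[
\varphi\equiv f_n=(2i-3)^{2l}G^{2l}f_i\equiv(2i-3)^{2l}f_i\pmod{x^p-1}.
\]
Finally $\sigma(f_i)=v_i$, since $0\le i-1<p$ and $\deg f_i\le\max(1,2i-2)<i-1+p$.
\end{proof}

\subsection{The sequence modulo a power of two}\label{two}

Throughout this subsection $k=2^q\ge4$ and $h=k/2$. We work with Laurent polynomials and put
$w=x+x^{-1}$. Every odd $D$ satisfies $D^k\equiv1\pmod k$, so each block is now congruent to
$G_k$ itself. The value of this block was found in \cite[Lemmas 17 and 18]{GM}, also by
doubling $k$.

\begin{lem}\label{G2}
We have $G_k\equiv x^h(1+hE)\pmod k$, where $E=w$ if $k=4$ and $E=w+w^2$ if $k\ge8$.
\end{lem}

\begin{proof}
First, $G_4=x(2x-1)(3x-2)\equiv x^2(1+2w)\pmod4$. Suppose the claim holds for $k$. Modulo $2$,
the factor $1-j+jx$ is $1$ for even $j$ and $x$ for odd $j$. So, modulo $2k$, replacing $j$ by
$j+k$ multiplies it by $1+k(x-1)$ or by $1+k(x-1)/x$ respectively. Both multipliers have
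square $1$ modulo $2k$, and each occurs an even number of times for $0\le j<k$. Thus
\[
G_{2k}\equiv G_k^2\equiv x^k\big(1+k(E+\tfrac h2E^2)\big)\pmod{2k}.
\]
As $h/2$ is $1$ for $k=4$ and even for $k\ge8$, this is the claim for $2k$.
\end{proof}

Part~10 comes next. The computation is the one in \cite[Lemma 22]{GM}, and it requires no
prior knowledge of periodicity or of special values.

\begin{lem}\label{shift}
For $n\ge1$ we have $v_{n+h}\equiv v_n+h\pmod k$.
\end{lem}

\begin{proof}
By (\ref{step}), Lemma~\ref{G2} and (\ref{mod2}),
\[
v_{n+h}\equiv[(1+hE)f_n]_{x^{n-1}}\equiv v_n+h\,[(1-x)E]_{x^0}\pmod k.
\]
The constant terms of $(1-x)w$ and $(1-x)w^2$ are $-1$ and $2$, so that of $(1-x)E$ is odd.
\end{proof}

We deduce part~8, which for the modulus $2$ is just part~1. For $k\ge4$, two applications of
Lemma~\ref{shift} give $v_{n+k}\equiv v_n\pmod k$. The lemma also shows that $v_n$ and
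$v_{n+h}$ are the two lifts modulo $k$ of the residue $v_n\bmod h$. So if $v_1,\dots,v_h$
cover each odd residue modulo $h$ twice, then $v_1,\dots,v_k$ cover each odd residue modulo
$k$ twice, and induction on $q$ applies.

Part~9 follows from Lemma~\ref{shift}, the values $v_1=v_2=1$, and one further value.

\begin{lem}\label{last}
We have $v_k\equiv-1\pmod k$.
\end{lem}

\begin{proof}
We compute in $(\Z/k\Z)[x,x^{-1}]$, where $D=2k-3$ equals $-3$. Adjoin to $f_k$ the factors
with $j=-2$ and $j=-1$, namely $-(1+2x)$ and $-(2+x)$. This completes two blocks, so by
Lemma~\ref{G2}
\[
(1+2x)(2+x)f_k=(1-x)G_k^2=(1-x)x^k.
\]
Since $2$ is nilpotent, $1+2x$ and $1+2x^{-1}$ are inverted by finite geometric series. Hence
\[
x^{1-k}f_k=\frac{x(1-x)}{(1+2x)(2+x)}=\frac{x}{1+2x}-\frac1{1+2x^{-1}},
\]
and the constant term is $0-1$.
\end{proof}

The proof of Theorem~\ref{main} is now complete.

\medskip
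\noindent{\tt Remark}. For row $k-1$, adjoin the factors with $j=-4,\dots,-1$ to $f_{k-1}$.
The same argument gives
\begin{align*}
x^{2-k}f_{k-1}&=\frac{x^2(1-x)}{(1+4x)(2+3x)(3+2x)(4+x)}\\
&=\frac2{75}\Big(\frac1{1+4x^{-1}}-\frac x{1+4x}\Big)
 +\frac3{25}\Big(\frac1{3+2x^{-1}}-\frac x{3+2x}\Big).
\end{align*}
Thus $v_{k-1}\equiv\frac2{75}+\frac1{25}=\frac1{15}\pmod k$. This is $-1$ exactly when
$k\le16$.

\subsection{The sequence modulo powers of an odd prime}

In the first part of Theorem~\ref{higher} we avoid Wolstenholme's theorem by pairing the
factors $j$ and $D-j$, a standard step in formulas for $v_n$ (see \cite{AV} and the appendix
to \cite{GM}). The second part follows \cite{GM}, with the factors grouped so that one
summation disappears. Write $p=2h+1$.

\begin{proof}[Proof of Theorem~\ref{higher}]
Part 1. Here $n=h+2$ and $D=p$. Pairing gives
\begin{align*}
f_n&=p^2x(1-x)\prod_{j=1}^h\big(j(p-j)(1-x)^2+p^2x\big)\\
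&\equiv p^2(p-1)!\,x\big((1-x)^p+p^2Sx(1-x)^{p-2}\big)\pmod{p^6},
\end{align*}
where $S=\sum_{j=1}^h1/(j(p-j))$. Now $S\equiv-\sum_{j=1}^hj^{-2}\equiv0\pmod p$, because the
$j^{-2}$ are the roots of $z^h-1$ in $\F_p$ and $h\ge2$. So, with $A=(-1)^h\binom{2h}h$,
\[
v_n\equiv p^2(p-1)!\,(-1)^h\binom ph=\frac{2p^3(p-1)!}{1+p}\,A\pmod{p^5}.
\]
It remains to see that $A\equiv4^{p-1}\pmod{p^2}$, a classical weak form of Morley's
congruence \cite{Mo}. We have $A=\prod_{j=1}^h(1-\frac pj)$ and
$4^{-h}A=\prod_{j=1}^h(1-\frac p{2j})$. Thus $(4^{-h}A)^2\equiv A\pmod{p^2}$, and we may cancel
$A$.

Part 2. Here $n=rp+h+2$ and $D=Mp$ with $M=2r+1$. The factors with $p\mid j$ have product
$p^{2r+2}M^2xB$. By Wilson's theorem, the others have product $-(1-x)^{M(p-1)}$ modulo $p$.
Hence
\[
v_n/p^{2r+2}\equiv-M^2\big[(1-x^p)^{2r}\cdot(1-x)^{p-2r}B\big]_{x^{rp+h}}\pmod p.
\]
As $(1-x)^{p-2r}B$ has degree $p$ and $0<h<p$, only the term $(-1)^r\binom{2r}rx^{rp}$ of
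$(1-x^p)^{2r}$ contributes. Its coefficient is multiplied by
\begin{align*}
\big[(1-x)^{p-2r}B\big]_{x^h}&\equiv\big[(1-x)^{-2r}B\big]_{x^h}\pmod p\\
&=\frac1{(2r-1)!}\sum_{j=0}^{2r}b_j\prod_{i=1}^{2r-1}(h-j+i).
\end{align*}
(The product vanishes for $h<j\le2r$, as it should.) Substituting $h\equiv-\frac12\pmod p$
gives $v_n/p^{2r+2}\equiv C_r\pmod p$.
\end{proof}

\section{Conclusion}

All of Theorem~\ref{main} is governed by the one polynomial $G_k$. Modulo a prime it is the
geometric sum (\ref{G}), and modulo a power of two it is a monomial times a square root of
$1$. Lemma~\ref{return} says more than the theorem asks for: for odd $p$ it expresses every
entry in columns $(p+1)/2,\dots,p$ of the table in terms of column $0$. This includes the
rows $3,\dots,(p+1)/2$, about which Theorem~\ref{main} makes no claim.

{\small
\begin{thebibliography}{9}

\bibitem{AV} J.~\'Alvarez-Vizoso, Two formulas for the number of lines on complex projective
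hypersurfaces, arXiv:2402.13206.

\bibitem{FK} S.~Finashin and V.~Kharlamov, Abundance of real lines on real projective
hypersurfaces, arXiv:1201.2897.

\bibitem{GM} D.B.~Gr\"unberg and P.~Moree, with an appendix by D.~Zagier, Sequences of
enumerative geometry: congruences and asymptotics, {\it Experiment. Math.} {\bf 17} (2008),
409--426, arXiv:math/0610286.

\bibitem{HK} S.~Hashimoto and B.~Kadets, 38406501359372282063949 \& all that: Monodromy of
Fano problems, arXiv:2002.04580.

\bibitem{Mo} F.~Morley, Note on the congruence $2^{4n}\equiv(-1)^n(2n)!/(n!)^2$, where $2n+1$
is a prime, {\it Ann. of Math.} {\bf 9} (1895), 168--170.

\bibitem{vdW} B.L.~van der Waerden, Zur algebraischen Geometrie. II. Die geraden Linien auf
den Hyperfl\"achen des $\P_n$, {\it Math. Ann.} {\bf 108} (1933), 253--259.

\end{thebibliography}}
\end{document}
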